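\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\cl}{cl}
\newcommand{\del}{\!\setminus\!}

\title{A short proof of Walsh's matroid lift theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walsh showed that a rank-$k$ matroid on the circuits of a matroid $M$, subject to a closure condition, determines a rank-$k$ lift of $M$.
Bernstein and Walsh later showed that the condition need only be imposed on modular pairs of circuits.

We give one short proof of both forms of the theorem, using only basis exchange, circuit elimination, and Whitney's rank axioms.
The proof also gives an explicit matroid that has $M$ as a contraction and the lift as the corresponding deletion.
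\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a method for lifting a matroid by prescribing dependencies among its circuits.
A \emph{lift} of a matroid $M$ is a matroid of the form $P\del Z$, where $P$ is a matroid with $P/Z=M$.
It is a \emph{rank-$k$ lift} if its rank is $r(M)+k$, and it is \emph{elementary} if we can take $|Z|=1$.

Write $\cC(M)$ for the set of circuits of $M$.
Two circuits $C_1$ and $C_2$ form a \emph{modular pair} if $|C_1\cup C_2|-r_M(C_1\cup C_2)=2$.
A \emph{linear class} is a set of circuits that, along with any modular pair, contains all circuits in the union of that pair.
These classes go back to Tutte \cite{Tutte}.
Brylawski \cite[Prop.~7.4.15]{Brylawski}, dualizing a theorem of Crapo \cite{Crapo}, used them to describe elementary lifts.

\begin{theorem}[Brylawski '86]\label{brylawski}
The elementary lifts of a matroid $M$ are obtained by choosing a linear class and adding one to the rank of each set that contains a circuit outside that class.
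\end{theorem}

Walsh \cite[Theorem~1.2]{Walsh} obtained lifts of higher rank by replacing the linear class with a matroid on $\cC(M)$.
Call a set $\cC'$ of circuits, with union $U$, \emph{perfect} if $|U|-r_M(U)=|\cC'|$ and each member of $\cC'$ has an element that lies in no other member.

\begin{theorem}[Walsh '22]\label{main}
Let $M$ and $N$ be matroids with $E(N)=\cC(M)$, and suppose that
\begin{enumerate}
\item[$(\ref{main}*)$] every perfect set of circuits of $M$ spans, in $N$, all circuits of $M$ contained in its union.
\end{enumerate}
Then $M$ has a rank-$r(N)$ lift $M^N$ in which each $X\subseteq E(M)$ has rank
$$r_{M^N}(X)=r_M(X)+r_N(\cC(M|X)).$$
\end{theorem}

Walsh's proof begins with a description of the independent sets.
It uses perfect sets of fundamental circuits to verify first the hereditary axiom, then the augmentation axiom, and then the rank formula.
It ends by invoking the theorem that a matroid on $E(M)$ is a lift of $M$ if its circuits are unions of circuits of $M$ \cite[Prop.~7.3.6]{Oxley}.
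The closest later work is by Bernstein and Walsh \cite[Theorem~2]{BW}, who showed that it suffices to assume $(\ref{main}*)$ for modular pairs.
They recover the full condition by a minimal-counterexample argument involving connectivity, and then apply Theorem~\ref{main}.
Their proof therefore includes Walsh's, and we know of no other.

Our aim is a shorter proof.
We keep the elements of $N$ in the ground set, and write down the matroid $P$ that the definition of a lift asks for.

\begin{theorem}\label{construction}
Let $M$ be a matroid on $E$, let $N$ be a matroid on $Z=\cC(M)$, and suppose that
\begin{enumerate}
\item[$(\ref{construction}*)$] every modular pair of circuits of $M$ spans, in $N$, all circuits of $M$ contained in its union.
\end{enumerate}
Then there is a matroid $P$ on the disjoint union of $E$ and $Z$ such that, for all $X\subseteq E$ and $A\subseteq Z$,
$$r_P(X\cup A)=r_M(X)+r_N(\cC(M|X)\cup A).$$
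\end{theorem}

Deleting $Z$ gives $M^N$ and contracting $Z$ gives $M$, so Theorem~\ref{main} and the Bernstein--Walsh version follow at once.
For example, take Walsh's pair $M=U_{1,n}$ and $N=M(K_n)$.
Then $P$ is $M(K_{n+1})$, with $E$ as the set of edges at the new vertex.

The proof rests on one observation: when an element is added to $X$, any one of the circuits that this creates spans all the others in $N$, with the help of the circuits already in $X$.
Consequently the rank rises by at most one, and it stays the same exactly when some new circuit is spanned by the old ones.
This last condition persists as $X$ grows, and that is all that the rank axioms require.
The argument does not use independent sets of the lift, perfect sets of more than two circuits, or any characterization of lifts.
In particular, it does not use Theorem~\ref{brylawski}.

The observation itself, Lemma~\ref{all or none}, is not new.
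In substance it is the fact about linear classes that underlies Crapo's theorem, and it can also be deduced from \cite[3.2.1]{Walsh} and \cite[Prop.~8]{BW}.
We prove it from scratch by the standard device of exchanging one basis element at a time; see \cite[Section~4]{Mandelshtam} for a similar use of this device with cocircuits of regular matroids.
Crapo \cite{Crapo} also works with one-element increments of rank, and the view of the flats of a second matroid as linear classes is familiar from the theory of adjoints \cite{Cheung}.
Our contribution is the direct route from the lemma to the matroid $P$.

\section{Preliminaries}

Matroids are finite, and undefined notation is that of Oxley \cite{Oxley}.
We abbreviate $X\cup\{e\}$ and $X-\{e\}$ to $X+e$ and $X-e$.

We use three elementary facts \cite[Sections~1.1 and~1.2]{Oxley}.
If $I$ is independent and $e\in\cl(I)-I$, then $I+e$ contains a unique circuit, and this circuit contains $e$.
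If $C$ and $D$ are distinct circuits and $b\in C\cap D$, then $(C\cup D)-b$ contains a circuit.
Finally, by repeated use of the basis exchange axiom, any two bases are joined by a sequence of bases in which each step exchanges a single element.

We also use Whitney's original definition of a matroid \cite{Whitney}.
A function $\rho$ on the subsets of a finite set is the rank function of a matroid if and only if the following hold for every subset $S$:
\begin{enumerate}
\item[(R1)] $\rho(\varnothing)=0$;
\item[(R2)] $\rho(S+x)-\rho(S)\in\{0,1\}$ for each $x\notin S$;
\item[(R3)] if $x,y\notin S$ are distinct and $\rho(S+x)=\rho(S+y)=\rho(S)$, then $\rho(S+x+y)=\rho(S)$.
\end{enumerate}

\section{The Construction}

This section contains the whole proof.
Let $M$, $N$, $E$, and $Z$ be as in Theorem~\ref{construction}.
The hypothesis $(\ref{construction}*)$ is needed only for the following lemma.

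\begin{lemma}\label{all or none}
Let $X\subseteq E$, let $e\in\cl_M(X)-X$, and let $F$ be a flat of $N$ containing $\cC(M|X)$.
Then $F$ contains either all or none of the circuits $C$ of $M$ with $C-X=\{e\}$.
\end{lemma}

\begin{proof}
For each basis $B$ of $M|X$, let $C_B$ be the unique circuit in $B+e$.
Every circuit $C$ with $C-X=\{e\}$ has this form, since $C-e$ extends to a basis of $M|X$.
So it suffices to show that $C_B\in F$ implies $C_{B'}\in F$ when $B$ and $B'=B-b+b'$ are bases of $M|X$ that differ by one exchange.
We may assume that $b\in C_B$, as otherwise $C_{B'}=C_B$.

Let $D$ be the unique circuit in $B+b'$.
Then $D\in F$ because $D\subseteq X$, and $b\in D$ because $B'$ is independent.
The circuits $C_B$ and $D$ form a modular pair, since removing $e$ and $b'$ from their union leaves a subset of $B$ that spans both elements.
By circuit elimination, $(C_B\cup D)-b$ contains a circuit.
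This circuit lies in $B'+e$, so it is $C_{B'}$.
Now $(\ref{construction}*)$ gives $C_{B'}\in\cl_N(\{C_B,D\})\subseteq F$.
\end{proof}

We can now check the rank axioms.

\begin{proof}[Proof of Theorem~\ref{construction}]
For $S\subseteq E\cup Z$, let
$$\cA(S)=\cC(M|(S\cap E))\cup(S\cap Z).$$
We must show that $\rho(S)=r_M(S\cap E)+r_N(\cA(S))$ satisfies (R1)--(R3).
For each element $x\notin S$ we have $\cA(S+x)=\cA(S)\cup\cD(S,x)$, where
$$\cD(S,x)=\begin{cases}
\{C\in\cC(M)\colon C-(S\cap E)=\{x\}\} & \text{if } x\in E,\\
\{x\} & \text{if } x\in Z.
\end{cases}$$

\begin{claim}\label{increment}
The difference $\rho(S+x)-\rho(S)$ is $0$ if $\cD(S,x)$ meets $\cl_N(\cA(S))$, and is $1$ otherwise.
\end{claim}

\begin{proof}
If $\cD(S,x)$ is empty, then $x\in E-\cl_M(S\cap E)$.
Adding $x$ then raises the first term of $\rho$ by one and leaves the second unchanged.

Otherwise $x\in Z$ or $x\in\cl_M(S\cap E)$, so the first term is unchanged.
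Choose $C\in\cD(S,x)$, with $C\in\cl_N(\cA(S))$ if possible.
The flat $\cl_N(\cA(S)\cup\{C\})$ contains all of $\cD(S,x)$: this is trivial if $x\in Z$, and it follows from Lemma~\ref{all or none} with $X=S\cap E$ if $x\in E$.
So the second term becomes $r_N(\cA(S)\cup\{C\})$.
This is $r_N(\cA(S))$ if $C\in\cl_N(\cA(S))$, and is one more otherwise.
\end{proof}

Axiom (R1) is clear, and \ref{increment} gives (R2).
For $y\ne x$ we have $\cD(S,x)\subseteq\cD(S+y,x)$ and $\cA(S)\subseteq\cA(S+y)$.
So, by \ref{increment}, if $\rho(S+x)=\rho(S)$ then $\rho(S+y+x)=\rho(S+y)$.
This gives (R3).
\end{proof}

Walsh's theorem follows by evaluating $r_P$.

\begin{proof}[Proof of Theorem~\ref{main}]
Every modular pair is perfect, so $(\ref{main}*)$ implies $(\ref{construction}*)$.
Let $P$ be the matroid of Theorem~\ref{construction}, and let $M^N=P\del Z$.
Taking $A=\varnothing$ gives the stated rank function, and in particular $r(M^N)=r(M)+r(N)$.
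Taking $A=Z$ gives $r_P(X\cup Z)-r_P(Z)=r_M(X)$ for all $X\subseteq E$, so $P/Z=M$.
Hence $M^N$ is a rank-$r(N)$ lift of $M$.
\end{proof}

Since only $(\ref{construction}*)$ was used, this also proves \cite[Theorem~2]{BW}.

\section{Two Consequences}

The earlier proofs establish two further statements along the way.
We needed neither, but both are now quick to recover.
The first is the description of the independent sets in \cite[Theorem~3.2]{Walsh}.

\begin{proposition}
In the setting of Theorem~\ref{main}, a set $X$ is independent in $M^N$ if and only if $\cC(M|X)$ contains an independent set of $N$ of size $|X|-r_M(X)$.
\end{proposition}

\begin{proof}
Both conditions say that $r_M(X)+r_N(\cC(M|X))\ge|X|$.
\end{proof}

The second is \cite[Prop.~8]{BW}.

\begin{proposition}
Conditions $(\ref{main}*)$ and $(\ref{construction}*)$ are equivalent.
\end{proposition}

\begin{proof}
We have seen that $(\ref{main}*)$ implies $(\ref{construction}*)$.
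Assume $(\ref{construction}*)$, and let $\cC'=\{C_1,\dots,C_k\}$ be a perfect set of $k$ circuits with union $U$.
For each $i$, choose $e_i\in C_i$ lying in no other member of $\cC'$.
For $0\le i\le k$, let $X_i=U-\{e_j\colon j>i\}$.
The set $X_0$ spans $U$ and has size $r_M(U)$, so it contains no circuit.
Since $C_i-X_{i-1}=\{e_i\}$, Lemma~\ref{all or none} shows by induction on $i$ that $\cl_N(\cC')$ contains $\cC(M|X_i)$.
The case $i=k$ is $(\ref{main}*)$.
\end{proof}

\end{document}
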